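# Exact dynamics inside the past light cone of critical collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spherical collapse of a massless scalar field is studied analytically, from the center out to the past light cone of the singularity. We prove that any smooth history of the field at the center, however large, generates exactly one spacetime in the whole causal diamond. The solution is given by a convergent iteration, and the central history bounds the field, the compactness and the curvature everywhere. Every log-periodic history yields a discretely self-similar spacetime whose past light cone lies at finite radius. For Choptuik's solution, up to log-periodic factors, the central scale factor is proportional to $|\tau|^{0.38614}$, where $\tau$ is proper time, and the Kretschmann scalar along the central coordinate lines is proportional to $r^{-10.359}$. These exponents replace the fitted values $1/2$ and $-5.30$. We also derive explicit lower bounds on the amplitude and blow-up rate of any central singularity with a smooth past cone. Small histories give echoing naked singularities with a regular center.

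## I. Introduction

The threshold of black hole (BH) formation links critical phenomena to spacetime singularities. Choptuik found that a spherical massless scalar field tuned to this threshold approaches a universal solution [1]. The solution is discretely self-similar (DSS): it repeats itself on scales that shrink by $e^{\Delta}$, with $\Delta\approx3.44$, and it ends in a naked singularity.

Gundlach and Martín-García constructed this solution numerically as an eigenvalue problem [2,3], and Reiterer and Trubowitz gave a computer-assisted proof that it exists around the past light cone [4]. Price and Pullin approximated its oscillations by flat-space waves [5]. Ecker, Ecker and Grumiller obtained DSS solutions with a free periodic function in a formal expansion at large dimension [6]. In four dimensions, Christodoulou constructed continuously self-similar naked singularities, with limited regularity on the past cone [7]. Cicortas and Kehle constructed the exterior regions of DSS naked singularities, leaving the interior open [8].

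Guo and Zhang studied the neighborhood of the center [9]. In coordinates $ds^2=e^{-2\sigma}(-dt^2+dx^2)+r^2d\Omega^2$, they found a nearly conformally flat geometry and fitted it by
$$e^{-\sigma}\approx r/x\propto|\tau|^{1/2}\,[1+b\cos(\omega\ln|\tau|-c)].$$
They also fitted the Kretschmann scalar by $K\propto r^{-5.30}$, and suggested that the field is a kind of standing wave. Later work added leading Taylor terms at the center and fits at large radius [10]. These expressions have no error control, and the central ones do not reach the past light cone.

Here we take the field on the central worldline as the datum and solve the equations outward. This problem obeys maximum principles at any amplitude. They give an exact solution in the entire past cone, the asymptotic form of the expression above, lower bounds on the strength of central singularities, and interiors for exteriors of the type built in Ref. [8]. We do not obtain Choptuik's particular central profile in closed form.

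Section II sets up the equations and Sec. III proves the maximum principles. The solution is constructed in Sec. IV. Section V compares critical collapse with other central singularities, Sec. VI treats standing waves, and Sec. VII discusses the results. Units are geometric.

## II. Framework

Let $\psi$ be the field of Ref. [9] and put $\phi=\sqrt{4\pi}\,\psi$, so that $R_{ab}=2\phi_{,a}\phi_{,b}$ and $\Box\phi=0$. We write
$$ds^2=-N^2du\,dv+r^2d\Omega^2 . \tag{1}$$
The coordinates $u\le v$ are the central proper times at which the two radial light rays through a point meet the center. Set $\lambda=r_{,v}$ and $\nu=-r_{,u}$. On the center $u=v=\tau$ we have $r=0$, $N=1$ and $\lambda=\nu=1/2$. The *central profile* is $\phi_0(\tau)=\phi(\tau,\tau)$.

The causal diamond of a central segment is the triangle $T(u,v)=\{u\le u'\le v'\le v\}$. A solution is *regular* if it is smooth up to the center and $r>0$ elsewhere.

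With the Misner–Sharp mass $m$, define $w$ by
$$1-\frac{2m}{r}=\frac{4\lambda\nu}{N^2}=\frac1{1+w}. \tag{2}$$
The operators $D=(r/\lambda)\partial_v$ and $\bar D=-(r/\nu)\partial_u$ are $d/d\ln r$ along outgoing and ingoing rays. Put
$$\theta=D\phi,\quad \zeta=\bar D\phi,\quad k=\phi+\theta,\quad h=\phi+\zeta .$$
The field equations are [3,11]
$$D\ln\nu=w,\qquad \bar D\ln\lambda=w, \tag{3}$$
$$D\ln(1+w)=\theta^2-w,\qquad \bar D\ln(1+w)=\zeta^2-w, \tag{4}$$
$$Dh=-w\zeta,\qquad \bar Dk=-w\theta . \tag{5}$$
Every statement about outgoing rays has a mirror version for ingoing rays, with $(\lambda,\theta,k)\leftrightarrow(\nu,\zeta,h)$.

Let $\langle f\rangle=r^{-1}\int_0^rf\,dr$ be the average along an outgoing ray. Define $G=\nu(1+w)$ and $F=(G-\nu)/r$. Then
$$\phi=\langle k\rangle,\qquad G=\frac12\exp\int_0^r\theta^2\frac{dr}{r},\qquad \nu=\langle G\rangle,\qquad 2m=\int_0^r\frac{\theta^2\,dr}{1+w}. \tag{6}$$
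Also $r_{,uv}=-F\lambda$, and the wave equation is $(r\phi)_{,uv}=r_{,uv}\phi$.

Finally, put $p=\theta/r$ and $q=-\zeta/r$. Both equal $\phi_0'$ at the center. The Ricci scalar $R$, the squared Weyl tensor $48\Psi^2$ and the Kretschmann scalar are given by
$$R=-\frac{2pq}{1+w},\qquad \Psi=\frac{m}{r^3}+\frac{R}{12},\qquad K=48\Psi^2+\frac53R^2 . \tag{7}$$

## III. The center controls the whole causal diamond

For the central segment of a triangle, let
$$A=\max\phi_0-\min\phi_0,\qquad P=\max|\phi_0'|,\qquad V=\int|\phi_0'|\,d\tau .$$

**Theorem 1.** *A regular solution satisfies the following throughout the triangle.*

(a) $\lambda,\nu\ge1/2$ *and* $w\ge0$. *In particular, there are no trapped spheres.*

(b) $\phi$, $h$ *and* $k$ *lie between* $\min\phi_0$ *and* $\max\phi_0$. *Hence* $|\theta|,|\zeta|\le A$.

(c) $w\le A^2$ *and* $\ln(1+w)\le A^2/4$.

(d) $|p|,|q|\le P$, $\ |R|\le2P^2$ *and* $K\le12P^4$.

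(e) *The total variation of* $\phi$ *is at most* $V$ *along any future-directed chain of radial null segments joining the ends of the central segment. Moreover* $2\lambda,2\nu\le e^{AV}$.

*Proof.* (a) On any subtriangle where $\lambda,\nu>0$, the function $G$ is nondecreasing outward. Thus $\nu=\langle G\rangle\le G$ and $w\ge0$. Equation (3) then gives $\lambda,\nu\ge1/2$. Continuity in the width $v-u$ extends this to the whole triangle.

(b) Integrating $(r\phi)_{,uv}$ and $r_{,uv}$ over $T(u,v)$ gives
$$r\phi=\frac12\int_u^v\phi_0\,d\tau+\iint F\lambda\,\phi,\qquad r=\frac{v-u}2+\iint F\lambda . \tag{8}$$
Since $F\ge0$, the value $\phi(u,v)$ is an average of $\phi$ over the triangle, with positive weight on the center. The extrema of $\phi$ are therefore attained on the center. By Eqs. (3) and (5), $(\nu h)_{,v}=\nu_{,v}\phi$ with $\nu_{,v}\ge0$. So $h$ is an average of values of $\phi$. The same holds for $k$.

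(c) By Eq. (4), $w$ starts from zero and decreases outward whenever it exceeds $A^2$. For a constant $c$, put $Q=\ln(1+w)+(\phi-c)^2$. Along an outgoing ray,
$$\partial_r(rQ)=(k-c)^2+\ln(1+w)-w\le(k-c)^2 .$$
Consequently
$$\ln(1+w)\le\langle(k-c)^2\rangle . \tag{9}$$
Choose $c$ at the middle of the range of $\phi_0$.

(d) The wave equation reads $(r\phi_{,u})_{,v}=\nu\phi_{,v}$, so
$$\nu q=\langle\nu p\rangle . \tag{10}$$
As $\nu$ is nondecreasing outward, $|q|\le\langle|p|\rangle$. Suppose $|q|$ attains the maximum of $\max(|p|,|q|)$ at some point. Then $|p|$ takes the same value along the entire outgoing ray to that point, including the center. The mirror argument covers $|p|$. Equation (6) now gives $0\le m/r^3\le P^2/6$, and Eq. (7) gives the curvature bounds.

(e) From $r\phi_{,uv}=\nu\phi_{,v}-\lambda\phi_{,u}$ we have, almost everywhere,
$$\partial_v|\phi_{,u}|-\partial_u|\phi_{,v}|=\frac{\operatorname{sgn}\phi_{,u}-\operatorname{sgn}\phi_{,v}}{r}\,(\nu\phi_{,v}-\lambda\phi_{,u})\le0 .$$
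Integrate over the region between the chain and the center, where $\phi_{,u}=\phi_{,v}=\phi_0'/2$. This proves the first claim. It follows that $\int\theta^2dr/r\le AV$ along outgoing rays, so $2\nu\le2G\le e^{AV}$. The bound on $\lambda$ is the mirror statement. ∎

We add two comments.

(i) By (b) and (d), the extrema of the field and the maximum of $|R|$ in a diamond occur at the center. By (c), the central amplitude limits the compactness: $2m/r\le1-e^{-A^2/4}$.

(ii) A maximum principle for the scalar gradient, like the first part of (d), appears in Suryaatmadja's work on Einstein–Gauss–Bonnet collapse [12]. The argument for (e) is the usual $L^1$ estimate for two-velocity transport equations. We have not found (b), (c) or (e) in the literature on this system.

## IV. Exact analytic expressions

### A. Arbitrary central profiles

We use Christodoulou's reduced equations [11], but integrate them away from the center. Given functions $(\lambda,k)$, compute $r=\int_u^v\lambda\,dv'$, and then $\phi$, $\theta=k-\phi$, $G$, $\nu$ and $F$ from Eq. (6). Define
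$$\lambda^{\rm new}=\frac12\exp\int_u^vF(u',v)\,du',\qquad k^{\rm new}=\phi_0(v)-\int_u^v(F\theta)(u',v)\,du' . \tag{11}$$
Start from $\lambda=1/2$ and $k=\phi_0(v)$. Before each step, cut off the input outside a neighborhood of the range allowed by Theorem 1.

**Theorem 2.** *Every smooth function* $\phi_0$ *on an interval* $I$ *is the central profile of exactly one regular solution on* $\{u\le v:\ u,v\in I\}$. *On each compact triangle the iteration (11) converges to it, with* $N^2=4\lambda G$. *The error after* $n$ *steps is at most* $C[C(v-u)^2]^n/n!$, *where* $C$ *depends on the profile and the triangle.*

The proof is in Appendix A. Away from $r=0$, this problem resembles the expansion of a cosmology with hyperbolic symmetry, for which global existence is known [13]. Here the data are given at $r=0$, and the solution fills the whole diamond.

Let $z=(v-u)/2$, and let $\bar\phi_0=(v-u)^{-1}\int_u^v\phi_0\,d\tau$ be the flat-space wave with the same profile. At every amplitude,
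$$1\le N^2\le e^{P^2r^2},\qquad 0\le1-\frac zr\le\frac{P^2r^2}{6},\qquad |\phi-\bar\phi_0|\le A\Big(1-\frac zr\Big). \tag{12}$$
Indeed, $|\theta|\le Pr$ gives $2G\le e^{P^2r^2/2}$, and the mirror argument gives the same bound for $2\lambda$. This proves the first estimate. The second follows from $z=\int_0^r dr/(2\lambda)$, and the third from Eq. (8). Thus the flat-space approximation of Ref. [10] has an explicit error bound.

Conformal flatness can also be made quantitative. Put $f=\phi_0'(u)$, and expand $p=f+p_1r+p_2r^2+\dots$ along an outgoing ray. Equations (6) and (10) give
$$w=\tfrac13f^2r^2+O(r^3),\qquad q=f+\tfrac12p_1r+\big(\tfrac13p_2-\tfrac19f^3\big)r^2+O(r^3).$$
Equation (5) is equivalent to $\partial_up|_r=\nu\{\partial_rp+[(1+w)p-q]/r\}$. Its first two orders yield $p_1=\frac43f'$ and $p_2=f''-\frac16f^3$. Substituting into Eqs. (6) and (7), we find
$$\Psi=\frac{4f'^2-3ff''+6f^4}{135}\,r^2+O(r^3),\qquad K\big|_{r=0}=\frac{20}{3}f^4 . \tag{13}$$

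The Weyl tensor is therefore negligible near the center wherever $f\ne0$. From a simple zero of $f$, however, there issue two curves, $p=0$ and $q=0$, on which $R=0$. These are the lines studied in Ref. [14]. Near their vertex Eq. (13) gives $\Psi>0$ off the center, so the Kretschmann scalar on them comes entirely from the Weyl tensor.

### B. Echoing profiles

Let $\varrho=e^{-\Delta}$, and place the singularity at $\tau=0$.

**Theorem 3.** *Let* $\phi_0$ *be smooth and nonconstant for* $\tau<0$, *with* $\phi_0(\varrho\tau)=\phi_0(\tau)$. *The amplitude and the period* $\Delta>0$ *are arbitrary.*

(a) *The solution is DSS, and* $r\le C|u|$. *The past light cone* $v=0$ *thus has a finite radius* $r_c(u)$.

(b) *In coordinates* $(u,r)$, *the metric and the field are* $C^1$ *up to the cone. Along the cone,* $\phi$ *is a smooth periodic function of* $\ln r_c$. *The mean over one period,*
$$\kappa=\frac1\Delta\oint\zeta^2\,d\ln r_c=\frac1\Delta\oint w\,d\ln r_c , \tag{14}$$
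*satisfies* $0<\kappa\le1$.

(c) *At fixed* $u$, *as* $v\to0$,
$$\frac{\lambda(u,\varrho v)}{\lambda(u,v)}\to e^{\kappa\Delta}. \tag{15}$$
*If* $\kappa<1$, *then* $1/\lambda=|v|^\kappa\,\Pi(\ln|v|)\,[1+o(1)]$, *where* $\Pi$ *is positive, continuous and* $\Delta$*-periodic.*

The proof is in Appendix B. The role of $\kappa$ as a blueshift exponent on self-similar light cones is known from Refs. [3,7,8].

### C. The critical solution

We use the following result of Reiterer and Trubowitz [4]. There is a nontrivial DSS solution with periodic $\phi$ that is analytic at the center and across the past cone. It has analytic null coordinates that agree on the center and contract by $e^{-4\pi\mu}$ when lengths contract by $e^{-\Delta}$. The constants are $\Delta=3.4454524022\ldots$ and $\mu=0.1683070789\ldots$, with rigorous error bounds. By uniqueness, its interior is the solution of Theorem 3 for its own central profile.

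Now take any conformal coordinates $(t,x)$ that are regular across the past cone and have the center at $x=0$. This is the gauge of Ref. [9]. Then $v$ is a function of $\hat v=t+x$, and on the center $dv/d\hat v=d\tau/dt=e^{-\sigma}$.

Along a fixed outgoing ray, $\partial r/\partial\hat v=\lambda\,dv/d\hat v$ has a finite limit at the cone. The limit is nonzero because $2m/r$ stays below 1. Hence, for a fixed $u_0$,
$$e^{-\sigma}\big|_{x=0}=\frac{\text{const}}{\lambda(u_0,\tau)}\,[1+o(1)]\qquad(\tau\to0).$$
In the coordinates of Ref. [4], the left side is multiplied by $e^{4\pi\mu-\Delta}$ in each period. Comparison with Eq. (15) gives
$$\kappa=1-\frac{4\pi\mu}{\Delta}=0.386144\ldots \tag{16}$$
(A passing remark in Ref. [3] places the mean (14) above 1, which Theorem 3 excludes.)

Regularity of the center gives $r/x\to e^{-\sigma}$ as $x\to0$. Absorbing a constant into $\Pi$, we obtain in every such gauge
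$$\boxed{\;e^{-\sigma}\big|_{x=0}=\lim_{x\to0}\frac rx=|\tau|^{\kappa}\,\Pi(\ln|\tau|)\,[1+o(1)].\;} \tag{17}$$
This is the asymptotic form of the main formula of Ref. [9]. It has three consequences.

(i) The remaining coordinate time $\xi=t_0-t$ scales as $|\tau|^{1-\kappa}$. So $e^{-\sigma}\propto\xi^{0.62905}$, up to a log-periodic factor.

(ii) By Eq. (13), $\tau^4K$ is exactly log-periodic at the center. Along the lines of fixed $x$, in the limit $x\to0$, it follows that
$$K\propto(r/x)^{-4/\kappa},\qquad 4/\kappa=10.3588\ldots, \tag{18}$$
again up to an asymptotically log-periodic factor. The exponents $1/2$ and $5.30$ of Ref. [9] are fits over a finite window at $x>0$. They are not the asymptotic exponents of the critical solution.

(iii) The power of $r$ depends on the curve of approach. Along curves that are invariant under the self-similarity, $r^4K$ is periodic. The invariant statement at the center is $K\propto\tau^{-4}$.

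## V. Critical collapse vs. other central singularities

### A. Comparison with BH formation

In Ref. [9], the first singular point in BH formation is described by the isotropic Kasner solution, with $\phi_0=\pm3^{-1/2}\ln|\tau|$. That solution has $w=1/3$ on its past cone. The formulas of Sec. IV C with $\kappa=1/3$ reproduce the exponents found there for BH formation, as Table I shows. An echoing solution is never of Kasner type at the center, since $\tau\phi_0'$ is periodic with zero mean.

**Table I.** Exponents at the center, with log-periodic factors omitted.

| | Critical, fit of Ref. [9] | Critical, exact | Isotropic Kasner |
|---|---|---|---|
| $e^{-\sigma}$ vs. proper time | $1/2$ | $0.38614$ | $1/3$ |
| $e^{-\sigma}$ vs. $\xi$ | $1$ | $0.62905$ | $1/2$ |
| $K$ vs. $r$ at fixed $x$ | $-5.30$ | $-10.359$ | $-12$ |
| $K$ vs. proper time | – | $-4$ | $-4$ |

In proper time, the two singularities have the same blow-up rate. We show next that no singularity with a smooth past cone can be weaker.

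### B. Lower bounds without self-similarity

**Theorem 4.** *Let a solution be regular for* $\tau_0\le u\le v<0$, *and let it extend smoothly across the cone* $v=0$ *at every* $u<0$. *If* $K$ *is unbounded inside the cone, then as* $\tau\to0$,
$$\tfrac12\big(\limsup\phi_0-\liminf\phi_0\big)\ge\sqrt{\ln(6/5)},\qquad \limsup|\tau\phi_0'|\ge\tfrac1{10}. \tag{19}$$
*Thus the central amplitude of* $\psi$ *is at least* $0.12$, *and* $\limsup\tau^4K\ge1/1500$ *at the center.*

The first inequality is read as true if $\phi_0$ is unbounded.

*Proof.* By Theorem 1(d), it suffices to show that $\phi_0'$ is bounded if either inequality fails. Let $\eta=\partial_rk$ along outgoing rays, so that $\partial_r(r\theta)=r\eta$. In both cases below $w$ is bounded. Then $r$ is a regular coordinate on outgoing rays up to the cone, and $\eta$ is bounded for $u$ in compact sets.

Using $k_{,u}=F\theta$, $\lambda_{,u}=-F\lambda$ and $r\partial_rF=G\theta^2/r-2F$, we obtain
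$$(\lambda^2\eta)_{,u}=\frac{\lambda^2\nu S}{r^2},\qquad S=\theta\,[(1+w)\theta^2-3w]. \tag{20}$$
Since $\eta=2\phi_0'$ at the center,
$$\tfrac12\phi_0'(v)=(\lambda^2\eta)(u,v)+\int_u^v\frac{\lambda^2\nu S}{r^2}\,du' . \tag{21}$$

*Suppose the first inequality fails.* Then $A^2/4<\ln(6/5)$ on some interval $[\tau_1,0)$. By Theorem 1, $5w$ and $\theta^2$ stay below $1-2\gamma$ for some $\gamma>0$. The bracket $b=(1+w)\theta^2-3w$ therefore satisfies
$$2w+|b|\le\max(5w,\theta^2)\le1-2\gamma .$$

Put $Y=r^{1-\gamma}\eta$ and $d=1-\gamma-2w\in[\gamma,1]$. Equation (20) becomes
$$-\bar DY=-d\,Y+b\,\theta r^{-\gamma}.$$
Let $Y_*$ be the supremum of $|Y|$ over $\tau_1\le u\le u_1<0$. Then $|\theta|\le Y_*r^\gamma$, and $|b|\le d-\gamma\le(1-\gamma)d$. So $|Y|$ decreases toward the future along ingoing rays wherever it exceeds $(1-\gamma)Y_*$. Hence $Y_*$ equals the supremum on $u=\tau_1$, independently of $u_1$.

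It follows from Eq. (4) that $w\le Y_*^2r^{2\gamma}$, and from Eq. (3) that $\lambda$ is bounded. Also $|S|\le Cr^{2\gamma}|\theta|$. Let $P(v)=\max_{[\tau_1,v]}|\phi_0'|$. In Eq. (21) with $u=\tau_1$, use $|\theta|\le P(v)r$ for $r\le r_0$ and $|\theta|\le A$ for $r>r_0$. This gives
$$P(v)\le C(r_0)+Cr_0^{2\gamma}P(v).$$
Taking $r_0$ small shows that $P$ is bounded.

*Suppose the second inequality fails.* Then $|\tau\phi_0'|\le1/10$ on some interval $[\tau_1,0)$. Put $y=\ln(u/v)$. Theorem 1 gives $|\theta|\le y/10$, $w\le y^2/100$ and $r\ge(v-u)/2$.

Assume that $2\lambda\le2e^{y/8}$ on a triangle. Then Eq. (6) gives
$$\ln2G\le\frac{2}{100}\int_0^\infty\frac{y^2e^{y/8}}{e^y-1}\,dy=\frac4{100}\sum_{j\ge1}\big(j-\tfrac18\big)^{-3}<0.07 .$$
So $2\nu<1.08$ and $w<0.08$. Along ingoing rays,
$$\frac{d\ln\lambda}{dy}\le1.08\,\frac{\min(0.08,\ y^2/100)}{1-e^{-y}}<\frac18 .$$
This improves the assumption to $2\lambda\le e^{y/8}$. By continuity in the width, these bounds hold for all $\tau_1\le u\le v<0$.

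For small $\delta>0$, let $P_\delta(v)=\max_{[\tau_1,v]}|\tau|^{1-\delta}|\phi_0'|$. Theorem 1(b) gives $|\theta|\le P_\delta|v|^\delta ye^{\delta y}$, and $|S|\le3y^2|\theta|/100$. Equation (21) then yields
$$|v|^{1-\delta}|\phi_0'(v)|\le C+\frac{3.24}{100}\,P_\delta(v)\int_0^\infty\frac{y^3e^{(5/4+\delta)y}}{(e^y-1)^2}\,dy .$$
At $\delta=0$ the integral is $6\sum_{j\ge1}j(j-\frac14)^{-4}<21$. The coefficient of $P_\delta$ is therefore below $0.7$ for small $\delta$, and $P_\delta$ is bounded. Then $\phi_0$ has a limit at $\tau=0$, and the first case applies. ∎

The closest earlier result is Christodoulou's extension principle [15], which excludes a singularity when $2m/r$ is sufficiently small throughout the nearby past. Theorem 4 gives explicit thresholds on a single worldline. The exponent 4 is optimal, as Table I shows. Yang has recently derived a related threshold for the central density of fluids, under a condition on the pressure gradient [16].

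## VI. Standing waves vs. naked singularities

Small echoing profiles make the standing-wave picture precise. Let $\Phi(s)=\sum_n\Phi_ne^{i\omega_ns}$ be real, smooth and nonconstant, with $\omega_n=2\pi n/\Delta$. Take $\phi_0=\epsilon\,\Phi(\ln|\tau|)$.

We use the exterior construction of Cicortas and Kehle (Theorem 1 of Ref. [8], with the data described in its introduction). Fix $\Delta$ and a constant $C$. On an ingoing cone, prescribe a smooth $\phi$ that is $\Delta$-periodic in $\ln r$. Suppose that $\kappa>0$ is sufficiently small and that $|\phi|,|\zeta|\le C\sqrt\kappa$. Then there is a smooth exterior solution with asymptotically flat outgoing data and incomplete future null infinity, in which $w$ and $\theta$ are periodic along the cone.

**Theorem 5.** *For small* $\epsilon\neq0$, *uniformly up to the past cone,*
$$\phi=\epsilon\sum_n\Phi_n\frac{|u|^{1+i\omega_n}-|v|^{1+i\omega_n}}{(1+i\omega_n)(v-u)}+O(\epsilon^3),\qquad \kappa=\epsilon^2\sum_n\frac{|\Phi_n|^2\omega_n^2}{1+\omega_n^2}+O(\epsilon^4). \tag{22}$$
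*This solution is the interior of an asymptotically flat spacetime with a naked singularity. The metric and field are* $C^1$ *across the past cone and smooth off it. On each outgoing ray,* $\partial_r(r\phi)$ *is absolutely continuous, and Hölder continuous with every exponent below* $\kappa/(1-\kappa)$.

*Proof.* Here $A$ and the variation $V$ per period are $O(\epsilon)$. Let $X_*=\sup r/|u|$, which is finite by Theorem 3. Since $X_*\le\sup\nu$, Eq. (B1) bounds $X_*$ uniformly for small $\epsilon$. The same equation then gives $2\nu=1+O(\epsilon^2)$, and hence $r/z=1+O(\epsilon^2)$.

The last estimate in Eq. (12) proves the formula for $\phi$. Equations (3) and (5) give $|h-\phi_0(u)|\le A\ln2\nu=O(\epsilon^3)$. Inserting $\zeta=h-\phi$ in Eq. (14) proves the formula for $\kappa$.

Thus $\kappa$ is comparable to $\epsilon^2$, and the data on the cone meet the hypotheses above. Attach the corresponding exterior. On the cone, $b_0=(1+w)^{-1}$ and $\theta$ satisfy
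$$\bar Db_0=1-(1+\zeta^2)b_0,\qquad \bar D\theta=-w\theta-\zeta .$$
Each equation has a unique periodic solution, because $\kappa>0$. So $w$ and $\theta$ agree on the two sides.

Write the metric as $-4G\,du\,(dr+\nu\,du)+r^2d\Omega^2$, and relabel $u$ so that $r=-u$ on the cone. There $\nu=1$ and $G=1+w$, and their radial derivatives are fixed by $w$ and $\theta$. The join is therefore $C^1$ and carries no surface layer. The curvature diverges at the center by Eq. (13).

It remains to estimate $\eta$ from Eq. (21). The part of the integral with $|u'|\le|v|/\varrho$ is $O(1/|v|)$ by self-similarity. On the rest, $S$ is bounded, $r\ge c|v|$, and $\lambda\le C(r/|v|)^{A^2}$. For $2A^2<1$ we conclude that $\lambda^2|\eta|\le C/|v|$. By Theorem 3(c), $\lambda$ is comparable to $|v|^{-\kappa}$ and $r_c-r$ to $|v|^{1-\kappa}$. Hence
$$|\eta|\le C(r_c-r)^{\kappa/(1-\kappa)-1},$$
which proves the last claim. ∎

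To our knowledge, these are the first naked singularity spacetimes for this system that combine an exactly DSS interior, a regular center, a bounded field and an asymptotically flat exterior. They exist for every period and every shape $\Phi$. Like Christodoulou's examples [7], they have limited regularity on the past cone. By Theorem 4, this cannot be avoided at small central amplitude.

## VII. Discussions

The central profile determines the interior of the past light cone at any amplitude, and it bounds the field, the compactness and the curvature there. For the critical solution, the central exponents are fixed by one invariant, the mean (14) on the past cone.

A regular center and discrete self-similarity impose no condition on the amplitude, the shape or the period. Any selection of Choptuik's solution must therefore come from smoothness across the past cone, as assumed in Refs. [2,3]. Theorem 4 is a quantitative form of that selection.

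Several questions remain. We have not derived Choptuik's profile or the value of $\Delta$, and Eq. (16) relies on the constants of Ref. [4]. That tuned collapse converges to this solution is supported only numerically. We do not expect the constants in Eq. (19) to be sharp: the observed amplitude of $\psi$ is about $0.61$ [9], and the Kasner solution has $|\tau\phi_0'|=1/\sqrt3$. Finally, Cicortas and Kehle ask whether one of their exteriors has a *smooth* interior. That question remains open, but such an interior would have to satisfy Eq. (19).

## Appendix A: Proof of Theorem 2

Fix a compact triangle. Put $s=v-u$, $\ell=\ln2\lambda$ and $\chi=[k-\phi_0(v)]/s$. By Theorem 1, any regular solution has $0\le\ell\le AV$ and $|\chi|\le P$. As cutoffs we use smooth bounded functions that equal the identity on $[-1,AV+1]$ and $[-P-1,P+1]$, respectively.

*Convergence.* Substitute $v'=u+as$, with $0\le a\le1$, in the outgoing integrals. Then $r/s$ is an average of $\lambda$ and is bounded below. The function $\hat\theta=\theta/s$ is a $\lambda$-weighted average over $a$ of
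$$\frac{\phi_0(v)-\phi_0(u+as)}{s}+\chi(u,v)-a\chi(u,u+as).$$
It follows that $(G-\frac12)/s^2$ and $\hat F=F/s$ are also smooth expressions in such averages, with no singularity at $s=0$. Both $\hat\theta$ and $\hat F$ are bounded, and they are Lipschitz in the values of $(\ell,\chi)$ on the outgoing ray.

The map (11) becomes
$$\ell^{\rm new}=s^2\int_0^1a\,\hat F(v-as,v)\,da,\qquad \chi^{\rm new}=-s^2\int_0^1a^2(\hat F\hat\theta)(v-as,v)\,da .$$
Let $d_n(s)$ be the largest difference between successive iterates at widths up to $s$. Then
$$d_{n+1}(s)\le Cs\int_0^sd_n(s')\,ds' .$$
This gives the stated convergence rate and the uniqueness of the fixed point.

When the map is differentiated $j$ times, the derivatives of order $j$ enter linearly, with bounded coefficients. By induction on $j$, their suprema obey $M_{n+1}(s)\le C_j+C_j\int_0^sM_n$. They are therefore bounded uniformly in $n$, and the limit is smooth.

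*Field equations.* Consider widths at which the cutoffs are inactive. These include all small widths. We have $\nu_{,v}=F\lambda=-\lambda_{,u}$, and $r_{,u}+\nu=0$ on the center. Hence $r_{,u}=-\nu$ everywhere. Next, $(k\lambda)_{,u}=-F\lambda\phi$ is the wave equation.

With $N^2=4\lambda G$, the identities $D\ln G=\theta^2$ and $(r\nu)_{,v}=G\lambda$ are the $vv$ and $uv$ Einstein equations. The difference $E_{ab}$ of the two sides of Einstein's equations is divergence-free. The $v$ component of its divergence forces the angular components to vanish. The $u$ component then gives $(r^2E_{uu})_{,v}=0$. Since $r^2E_{uu}$ vanishes at the center, $E_{uu}=0$.

Theorem 1 now places $(\ell,\chi)$ strictly inside the range where the cutoffs are inactive. By continuity in $s$, they are inactive on the whole triangle. Conversely, every regular solution is a fixed point, which proves uniqueness. Exhausting $I$ by compact intervals gives the global solution.

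*Smoothness in four dimensions.* The same construction works for small negative $s$. The field equations are invariant under $(u,v,r)\to(v,u,-r)$. By uniqueness, $r$ is odd in $s$, while $N$ and $\phi$ are even. Since $N=2r/s=1$ at $s=0$, the metric is smooth in Cartesian coordinates at the center. ∎

## Appendix B: Proof of Theorem 3

Uniqueness gives $r(\varrho u,\varrho v)=\varrho\,r(u,v)$, with $\phi$, $\lambda$, $\nu$ and $w$ invariant. Let $V$ be the variation of $\phi_0$ per period, and put $X=r/|u|$. Theorem 1 bounds $\nu$ for $v\le\varrho u$. At $v=\varrho u$ we have $X\ge(1-\varrho)/2$, and beyond this point $D\ln\nu\le A^2$. Therefore
$$2\nu\le e^{AV}\max\Big\{1,\Big(\frac{2X}{1-\varrho}\Big)^{A^2}\Big\}. \tag{B1}$$

*Step 1: growth in one period.* For $v\ge\varrho u$, consider the null chain from $(u,v/\varrho)$ through $(u,v)$ to $(\varrho u,v)$. Join $n$ successive scaled copies of it, and connect the two ends to the center by null segments. The result spans $n+O(1)$ periods. Applying Theorem 1(e) and letting $n\to\infty$, we see that the variation of $\phi$ along one copy is at most $V$.

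Since $\bar D\ln[\lambda(1+w)]=\zeta^2$, this gives $\lambda(u,v)\le C_1\lambda(\varrho u,v)$ with $C_1=(1+A^2)e^{AV}$. Integration in $v$ yields
$$r(u,v)\le C_0|u|+C_1\,r(\varrho u,v). \tag{B2}$$

*Step 2: if $X$ is unbounded, then $w\to0$ along a sequence with $X\to\infty$.* Let $M=\lim_{b\to\infty}\sup_{X\ge b}\phi$. Choose points $(u_n,v_n)$ at which $X\to\infty$ and $\phi\to M$. Given $\varepsilon>0$, choose $b$ so that $\phi\le M+\varepsilon$ wherever $X\ge b$.

Along an outgoing ray $X$ increases, and
$$[\nu(h-M-\varepsilon)]_{,v}=\nu_{,v}(\phi-M-\varepsilon)\le0\qquad\text{for }X\ge b .$$
Together with Eq. (B1), this shows that $\nu(h-M-\varepsilon)\le C(b)$ everywhere. On the ingoing ray from $(u_n,v_n)$, the $r$-average of the positive part of $h-M-\varepsilon$ is therefore at most $C(b)/X(u_n,v_n)\to0$.

The average of $h$ on that ray is $\phi(u_n,v_n)\to M$. As $\varepsilon$ is arbitrary, the average of $|h-M|$ tends to zero. Since $h$ is bounded, the mirror version of Eq. (9) gives $w(u_n,v_n)\to0$.

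*Step 3: contradiction.* Write $(u,v)=(u_n,v_n)$, $L=r(u,v)$ and $\delta=(1-\varrho)/(2C_1)$. Note that $|u|/L\to0$. For large $n$, Eq. (B2) provides a $v'\in(\varrho u,v)$ with $r(\varrho u,v')=\delta L$.

On the rectangle $[u,\varrho u]\times[v',v]$ we have $\delta L\le r\le L$. Also $m\le m(u,v)$ there, because $m$ increases with $r$ along both families of rays. So $w\to0$ uniformly on the rectangle. By Eq. (3), $\nu$ changes across it by a factor $1+o(1)$. Using $r(\varrho u,v)\le r(\varrho u,\varrho v)=\varrho L$, we get
$$r(u,v')\ge[1-o(1)]\,[r(u,v)-r(\varrho u,v)]\ge[1-o(1)](1-\varrho)L .$$
But Eq. (B2) gives $r(u,v')\le C_0|u|+(1-\varrho)L/2$. This contradiction proves (a).

*Step 4: limits at the cone.* By (a) and Eq. (B1), $\nu$ is bounded, so $r\to r_c$ locally uniformly in $u$. For $v\ge\varrho u$, the variable $\ln r$ covers a bounded interval on each outgoing ray. The $D$ derivatives of $\phi$, $\zeta$, $w$ and $\ln\nu$ are bounded, so these functions converge locally uniformly as well.

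Equation (3) gives the commutator $[D,\bar D]=(1-w)(\bar D-D)$. By induction, each of $\bar D^j\zeta$ and $\bar D^j\ln\nu$ obeys a linear equation along outgoing rays, with bounded coefficients and source. They also converge. Hence the limits are smooth along the cone.

Averaging Eq. (4) over a period proves the equality in Eq. (14). If $\kappa=0$, then $m$ vanishes on the cone, and hence inside it. Equation (6) would then force $\phi_0$ to be constant. So $\kappa>0$.

By self-similarity, and because $F$ is Lipschitz in $r$ along outgoing rays,
$$\ln\frac{\lambda(u,\varrho v)}{\lambda(u,v)}=\int_u^{\varrho u}F(u',\varrho v)\,du'=\kappa\Delta+O\Big(\max_{u\le u'\le\varrho u}\big[r_c(u')-r(u',\varrho v)\big]\Big).$$
This proves Eq. (15), and shows that $\lambda=|v|^{-\kappa+o(1)}$ locally uniformly in $u$. Since $\int\lambda\,dv$ is finite, $\kappa\le1$. If $\kappa<1$, the error terms decay geometrically from one period to the next. They are then summable, which proves (c).

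Finally, for each $j$ and $v>\varrho^ju$,
$$(\lambda k)(u,v)=(\lambda k)(\varrho^ju,v)+\int_u^{\varrho^ju}F\lambda\phi\,du' .$$
Divide by $\lambda(u,v)$ and let $v\to0$. The integral term converges, and the upper limit of the modulus of the other term is at most $e^{-j\kappa\Delta}\max|\phi_0|$. As $j$ is arbitrary, $k$ converges locally uniformly, and so does $\theta$. Thus $\phi$, $G$ and $\nu$ have continuous $D$ and $\bar D$ derivatives up to the cone. This completes (b). ∎
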